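\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\baselineskip=15.5pt

\title[Holomorphic maps between Quot schemes]{Holomorphic maps between the Quot
schemes of compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

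\subjclass[2020]{14H60, 14C05, 14J50}

\keywords{Quot scheme, vortex moduli, endomorphism, symmetric product, Torelli}


\begin{abstract}
Let $E$ be a holomorphic vector bundle on a compact connected Riemann surface $X$
of any genus, and let $\cQ$ be the Quot scheme of its torsion quotients of degree
$d$. Let $\cQ'$ be a second such Quot scheme, with rank and degree at least two.
We determine all surjective holomorphic maps from $\cQ$ to $\cQ'$. They exist only
when the Riemann surfaces, the projective bundles and the degrees agree. They are
isomorphisms unless $X$ has genus one, where they are explicit \'etale coverings.
We also prove that a holomorphic self-map of $\cQ'$ which is not surjective factors
through the symmetric product. Thus the known results on automorphisms extend to all
holomorphic self-maps, and the Torelli theorem extends from isomorphisms to
surjections.
\end{abstract}

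\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r\geq 1$ on a compact connected
Riemann surface $X$ of genus $g\geq 0$. For $d\geq 1$, the torsion quotients of $E$
of degree $d$ form a connected projective manifold
$$
\cQ\,:=\,\Quot_X(E,d)
$$
of dimension $rd$. For $d=1$ it is the bundle $\PP(E)$ of one-dimensional quotients
of the fibers of $E$, and for trivial $E$ it is a moduli space of vortices. The support
of a quotient, counted with multiplicities, and the associated line bundle define maps
$$
\beta\,:\,\cQ\,\lra\,\Sym^d(X)\, ,\qquad \alb\,:\,\cQ\,\lra\,\Pic^d(X)\, .
$$

For $E$ trivial and $g\geq 2$, Biswas, Dhillon and Hurtubise proved that
$\text{Aut}^0(\cQ)=\text{PGL}(r,\CC)$, and deduced a Torelli theorem \cite{BDH}.
The first result was extended to other bundles in \cite{Ga} and \cite{BGS}. Recently
Bansal, Sarkar and Vats found all isomorphisms between Quot schemes with $r,d\geq 2$,
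for every genus and every bundle \cite[Theorem B]{BSV}. These results concern invertible
maps or vector fields. The purpose of this paper is to remove the assumption of
invertibility.

Let $\cQ'=\Quot_{X'}(E',d')$ be a second Quot scheme; every object attached to it
will carry a prime. \emph{We always assume that $r'\geq 2$ and $d'\geq 2$.}
An isomorphism $u:\PP(E)\to\PP(E')$ is always required to cover an isomorphism
$X\to X'$. It identifies $E$ with $E'$ up to a line bundle, so for $d=d'$ it induces
an isomorphism $u_*:\cQ\to\cQ'$. We call a map $f:\cQ\to\cQ'$ \emph{standard} if
$r=r'$, $d=d'$, and one of the following holds:
\begin{enumerate}
\item[(i)] $f=u_*$ for an isomorphism $u:\PP(E)\to\PP(E')$.

\item[(ii)] $d=2$, $\PP(E)=X\times\PP^{r-1}$, and $f=u_*\circ\tau$. Here $\tau$ is the
involution of $\cQ$ constructed in \cite[\S\,2.7]{BSV}; for $x_1\neq x_2$ it sends
$(x_1,v_1)\oplus(x_2,v_2)$ to $(x_2,v_1)\oplus(x_1,v_2)$.

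\item[(iii)] $g=1$, and $f(q)=(u_{\alb(q)})_*(q)$ for a holomorphic family of
isomorphisms $u_t:\PP(E)\to\PP(E')$, $t\in\Pic^d(X)$.
\end{enumerate}
The maps in (iii) are \'etale coverings, and their degree can exceed one (Lemma
\ref{lem-et}). Self-maps of this shape are familiar for the configuration spaces of a torus
\cite{Fe}.

The main result is the following (see Theorem \ref{thm1} and Corollary \ref{cor1}):

\begin{theorem}\label{thm-i1}
For all $g\geq 0$ and $r,d\geq 1$, every surjective holomorphic map $f:\cQ\to\cQ'$
is standard. In particular, if such a map exists, then $d=d'$, $X\cong X'$ and
$\PP(E)\cong\PP(E')$. The map $f$ is always \'etale, and it is an isomorphism if $g\neq 1$.
\end{theorem}

Neither $r'\geq 2$ nor $d'\geq 2$ can be dropped, because any nonconstant map
$\varphi:X\to X'$ induces surjections $\Sym^d(X)\to\Sym^d(X')$ and
$\PP(\varphi^*E')\to\PP(E')$.

If $\cQ'$ is not larger than $\cQ$, surjectivity need not be assumed (see Theorem
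\ref{thm2}):

\begin{theorem}\label{thm-i2}
Let $r,d\geq 2$, and assume one of the following:
\begin{enumerate}
\item[(a)] $d'(r'-1)\leq d(r-1)$ and $(g,d,g')\neq(1,2,0)$;

\item[(b)] $\dim\cQ'\leq\dim\cQ$, $g\neq 1$, and $E$ is a direct sum of line bundles.
\end{enumerate}
Then every holomorphic map $\cQ\to\cQ'$ either factors through $\beta$ or is standard.
\end{theorem}

Condition (a) holds when $\cQ'=\cQ$. This gives:

\begin{corollary}\label{cor-i}
Let $r,d\geq 2$, with $X$ and $E$ arbitrary. A holomorphic self-map of $\cQ$ which is
nonconstant on some fiber of $\beta$ is standard. It is an automorphism if $g\neq 1$.
\end{corollary}

Examples in Section \ref{se7} show that the bound in (a) cannot be raised by one, and that
the restrictions on the genus in (a) and (b) are necessary. Condition (b) covers the bundles
and genera considered in \cite{BDH}. We do not know whether the assumption on $E$ can be
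removed from it.

The proofs do not use the classification of isomorphisms, which they recover. The
arguments of \cite{BDH} and \cite{BSV} rest on vector fields, and these cannot be
transported by a map that may be ramified. We study instead what a map does when two points
of the support collide (Section \ref{se4}). Degenerate maps are excluded by an intersection
computation (Section \ref{se3}), and by a real-rootedness property of intersection
numbers on $\Sym^d(X)$ (Section \ref{se5}).

\section{The fibers over the symmetric product}\label{se2}

In Sections \ref{se2}--\ref{se4} we assume that $r,d\geq 2$. Put
$$
S\,:=\,\Sym^d(X)\, ,\qquad n\,:=\,d(r-1)\, .
$$
Let $\pi:X^d\to S$ be the quotient by the permutation group $S_d$, let $p_i:X^d\to X$ be
the projections, and let $\Delta_{ij}\subset X^d$ be the divisor $\{x_i=x_j\}$. For two
quotients $q,q_0$ of $E$, we say that $q_0$ is a quotient of $q$ if the kernel of $q_0$
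contains that of $q$. Let $\cO_\cQ(1)$ be the determinant of the vector bundle on $\cQ$
with fibers $H^0(X,q)$.

We use two results of Gangopadhyay and Sebastian. First, $\beta$ is flat with integral
fibers of dimension $n$ \cite[Corollaries 6.3 and 6.6]{GS1}. Second,
\begin{equation}\label{pic}
\Pic(\cQ)\,=\,\beta^*\Pic(S)\oplus{\mathbb Z}\cdot\cO_\cQ(1)
\end{equation}
\cite[Theorem 3.7]{GS2}. Writing an ample line bundle in this form, we see that
$\cO_\cQ(1)$ is relatively ample for $\beta$.

Let $Z_k(y)\subset\Quot_X(E,k)$ be the fiber over the divisor $ky$. It is irreducible of
dimension $k(r-1)$, and $Z_1(y)=\PP(E_y)$. For distinct points $y_j$ we have
$$
\beta^{-1}\Big(\sum_j k_jy_j\Big)\,=\,\prod_j Z_{k_j}(y_j)\, .
$$
We call $q\in\cQ$ \emph{cyclic} if it is isomorphic to $\cO_{\beta(q)}$ as a sheaf. The cyclic
quotients form a dense open subset of each fiber of $\beta$.

\begin{lemma}\label{lem1}
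A holomorphic map $f$ from $\cQ$ to a projective variety either factors through $\beta$, or
is finite on every fiber of $\beta$.
\end{lemma}

\begin{proof}
By \eqref{pic}, an ample line bundle pulls back to $\cO_\cQ(m)\otimes\beta^*L$, and
$m\geq 0$. If $m>0$, this is ample on every fiber. If $m=0$, then $f$ contracts every fiber,
and it factors through $\beta$ because $\beta_*\cO_\cQ=\cO_S$.
\end{proof}

Suppose that $f:\cQ\to\cQ'$ is finite on the fibers of $\beta$, and that
\begin{equation}\label{h}
\beta'\circ f\,=\,h\circ\beta\qquad\text{for some }\ h\,:\,S\,\lra\,S'\, .
\end{equation}
Choose an $S_d$-invariant nonempty Zariski open subset $V\subset X^d$, disjoint from the
diagonals, on which the multiplicities of the divisor $h(\pi(x))=\sum_jk_jy_j$ are constant.
For $x\in V$, the map $f$ has components
$$
\prod_{i=1}^d\PP(E_{x_i})\,\lra\,Z'_{k_j}(y_j)\, .
$$
The $j$-th one pulls $\cO(1)$ back to some $\cO(m_1,\cdots,m_d)$. Put
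$J_j:=\{i\mid m_i>0\}$. This component is then the projection to
$\prod_{i\in J_j}\PP(E_{x_i})$ followed by a finite map.

\begin{lemma}\label{lem2}
The unordered collection of pairs $(J_j,k_j)$ is independent of $x\in V$ and is invariant
under $S_d$. Moreover,
$$
\bigcup_jJ_j\,=\,\{1,\cdots,d\}\qquad\text{and}\qquad |J_j|(r-1)\,\leq\,k_j(r'-1)\, .
$$
\end{lemma}

\begin{proof}
Locally on $V$, the points $y_j$ and the components of $f$ vary holomorphically, so the
multidegrees are locally constant. As $V$ is connected, the collection is constant.
Permuting the coordinates of $x$ does not change $\pi(x)$, and only relabels the factors
$\PP(E_{x_i})$. This gives the invariance. The last two assertions follow from finiteness.
\end{proof}

We also need the variety $\cF$ of chains $E=E_0\supset E_1\supset\cdots\supset E_d$ with
each $E_{i-1}/E_i$ of length one; see \cite{MN} for its use in studying the cohomology of
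$\cQ$. The supports of the $E_{i-1}/E_i$ and the quotient $E/E_d$ define
$$
p\,:\,\cF\,\lra\,X^d\, ,\qquad \nu\,:\,\cF\,\lra\,\cQ\, .
$$
The map $p$ is a tower of $\PP^{r-1}$-bundles $\cF=\cF_d\to\cdots\to\cF_0=X^d$. Indeed,
let $\cE_{i-1}$ be the universal subsheaf on $X\times\cF_{i-1}$, and let $G_i$ denote the
pullback of the graph of $p_i$. Then $\cF_i=\PP(\cE_{i-1}|_{G_i})$, and
\begin{equation}\label{li}
\cE_{i-1}/\cE_i\,=\,\ell_i\otimes\cO_{G_i}\, ,
\end{equation}
where $\ell_i$ is the tautological quotient line bundle. Hence
$\nu^*\cO_\cQ(1)=\bigotimes_i\ell_i$. Put
$$
W\,:=\,\cQ\times_SX^d\, .
$$
The map $\cF\to W$ is surjective. Away from the diagonals it is an isomorphism, and there
both varieties coincide with $\PP(E)^d$.

\section{Direct images of divisor classes}\label{se3}

Let $\eta_i\in H^2(X^d,\QQ)$ be the pullback by $p_i$ of the class of a point. Define
$\eta,\delta\in H^2(S,\QQ)$ by
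$$
\pi^*\eta\,=\,\sum_i\eta_i\, ,\qquad \pi^*\delta\,=\,\sum_{i<j}\Delta_{ij}\, .
$$
The class $\eta$ is ample, and $2\delta$ is the class of the locus of nonreduced
divisors. Let $\Delta_{ijk}$ be the class of $\{x_i=x_j=x_k\}$, and put
$\mu:=\deg(E)/r$ and $s:=r-1$.

Volumes of $\cQ$ were computed in \cite{OT}. We need the following relative statement.

\begin{proposition}\label{prop1}
There are positive rational numbers $a,b,v$, depending only on $r$, with $a^2<1/r$, such
that the following holds. Define $\zeta\in H^2(\cQ,\QQ)$ and $\kappa\in H^4(S,\QQ)$ by
$$
\zeta\,=\,c_1(\cO_\cQ(1))+\beta^*(a\delta-\mu\eta)\, ,\qquad
\pi^*\kappa\,=\,v\sum_{i<j}\Delta_{ij}^2+b\sum_{i<j<k}\Delta_{ijk}\, .
$$
Then for every $N\in H^2(S,{\mathbb R})$,
\begin{equation}\label{push}
\begin{split}
\beta_*\big((\zeta+\beta^*N)^{n+1}\big)\,&=\,\frac{(n+1)!}{(s!)^d}\,N\, ,\\
\beta_*\big((\zeta+\beta^*N)^{n+2}\big)\,&=\,\frac{(n+2)!}{(s!)^d}
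\Big(\frac{N^2}{2}+\kappa\Big)\, .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=c_1(\cO_\cQ(1))-\mu\beta^*\eta$, $\Phi=(s!)^d\beta_*e^\lambda$ and
$z_i=c_1(\ell_i)-\mu\eta_i$. Since $\pi$ is flat and $\cF\to W$ is birational,
$$
\pi^*\Phi\,=\,(s!)^d\,p_*e^{z_1+\cdots+z_d}\, .
$$
By \eqref{li}, the class of $\cE_{i-1}|_{G_i}$ in $K$-theory is
$p_i^*E-\sum_{j<i}(\ell_j-\ell_j(-\Delta_{ij}))$. Shift all its Chern roots by
$-\mu\eta_i$. The total Chern class of $p_i^*E$ then becomes $1$. Using
$\Delta_{ij}\eta_i=\Delta_{ij}\eta_j$, the Segre class formula shows that the direct image
of $z_i^m$ on $\cF_{i-1}$ is the coefficient of $z^s$ in
$$
z^m\prod_{j<i}\Big(1-\frac{\Delta_{ij}}{z-z_j+\Delta_{ij}}\Big)\, ,
$$
the product being expanded in powers of $1/z$.

Now regard the $z_i$ as formal variables. For $j<i$ put $z_{ij}=z_i-z_j$, and expand
$1/z_{ij}$ as $\sum_{m\geq 0}z_j^mz_i^{-m-1}$. Let $\langle G\rangle$ denote $(s!)^d$ times the
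coefficient of $z_1^s\cdots z_d^s$ in $e^{z_1+\cdots+z_d}G$. Descending the tower, we get
\begin{equation}\label{res}
\pi^*\Phi\,=\,\Big\langle\prod_{j<i}\Big(1-\frac{\Delta_{ij}}{z_{ij}}+
\frac{\Delta_{ij}^2}{z_{ij}^2}-\cdots\Big)\Big\rangle\, .
\end{equation}
Three coefficients are needed:
\begin{align*}
a\,:=\,\Big\langle\frac1{z_{21}}\Big\rangle\,&=\,
\sum_{m=0}^s\frac{(s!)^2}{(s-m)!\,(s+m+1)!}\,=\,\frac{4^s(s!)^2}{(2s+1)!}\, ,\\
\Big\langle\frac1{z_{21}^2}\Big\rangle\,&=\,
\sum_{m=0}^s\frac{(s!)^2(m+1)}{(s-m)!\,(s+m+2)!}\,=\,\frac1{2r}\, ,\\
c\,:=\,\Big\langle\frac1{z_{21}z_{32}}\Big\rangle\,&=\,
\sum_{\substack{i+j+k=3s+2\\ i\leq s<k}}\frac{(s!)^3}{i!\,j!\,k!}\,=\,
\frac{3^{3s+1}(s!)^3}{(3s+2)!}\, .
\end{align*}
The first sum is half of a binomial sum. The second telescopes, because
$2(m+1)=(s+m+2)-(s-m)$. The third is one third of a multinomial sum, because a triple with
sum $3s+2$ has exactly one cyclic rotation $(i,j,k)$ with $i\leq s<k$.

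In \eqref{res}, a product of two diagonals with disjoint indices has coefficient $a^2$. The
three products of two distinct diagonals that equal $\Delta_{ijk}$ have total coefficient
$2c$, since
$$
\frac1{z_{21}z_{31}}+\frac1{z_{31}z_{32}}\,=\,\frac1{z_{21}z_{32}}\, .
$$
Consequently, $\log\Phi=-a\delta+\kappa$ modulo $H^{\geq 6}(S)$, with
$$
v\,=\,\frac12\Big(\frac1r-a^2\Big)\, ,\qquad b\,=\,2c-3a^2\, .
$$
Thus $(s!)^d\beta_*e^{\zeta+\beta^*N}=1+N+(N^2/2+\kappa)+\cdots$, which is \eqref{push}.

It remains to check the signs. Both $ra^2$ and $2c/(3a^2)$ equal $1$ for $s=0$. On passing
from $s-1$ to $s$ they are multiplied by
$$
\frac{4s^2+4s}{4s^2+4s+1}\,<\,1\qquad\text{and}\qquad
\frac{36s^2+36s+9}{36s^2+36s+8}\,>\,1
$$
respectively. Hence $v,b>0$ for $s\geq 1$.
\end{proof}

Let $\theta\in H^2(S,\QQ)$ be the pullback of the theta class of $\Pic^d(X)$.

\begin{corollary}\label{cor-k}
\mbox{}
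\begin{enumerate}
\item The class $\kappa$ vanishes if and only if $(g,d)=(1,2)$.

\item If $g\leq 1$ and $(g,d)\neq(1,2)$, then $\int_S\kappa\,\theta^g\eta^{d-g-2}>0$.

\item If $(g,d)=(1,2)$, there is a rational curve $C\subset\cQ$ with $\zeta\cdot C<0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Delta_{ij}^2=(2-2g)\eta_i\eta_j$. This proves (1) for $d=2$. It also proves (2)
for $g=0$, because then $\pi^*\kappa$ is a nonzero effective cycle. If $g=1$ and $d\geq 3$,
then $\pi^*\kappa=b\sum\Delta_{ijk}$, and each $\Delta_{ijk}$ maps onto $\Pic^d(X)$; so (2)
holds. If $g\geq 2$ and $d\geq 3$, then $\Delta_{123}$ is the only term of $\pi^*\kappa$ with a
nonzero K\"unneth component in $H^1\otimes H^1\otimes H^2\otimes(H^0)^{\otimes(d-3)}$. This
completes (1).

Let $(g,d)=(1,2)$. By a theorem of Mukai and Sakai \cite{MS}, $E$ has a quotient line bundle
$L$ with $\deg L\leq\mu+g(r-1)/r$. The section $D\mapsto L|_D$ of $\beta$ pulls
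$c_1(\cO_\cQ(1))$ back to $(\deg L)\eta-\delta$. Let $C$ be the image under this section of a
complete linear system $\PP^1\subset S$. On this $\PP^1$ the class $\eta$ has degree one, and
$\delta$ has degree two by the Riemann--Hurwitz formula. Therefore,
$$
\zeta\cdot C\,=\,\deg L-\mu-2+2a\,\leq\,2a-1-\frac1r\,<\,-(1-a)^2\,\leq\,0\, .\qedhere
$$
\end{proof}

\begin{proposition}\label{prop2}
Let $\rho:Z\to Y$ be a morphism, possibly constant, from a projective variety to a compact
connected Riemann surface, with fibers of dimension at most $n$. Let $f:\cQ\to Z$ be a
morphism which is finite on the fibers of $\beta$, such that $\rho\circ f$ factors through
$\beta$. Then $(g,d)=(1,2)$, the map $\rho$ is nonconstant, and $Y\cong\PP^1$.
\end{proposition}

\begin{proof}
Replace $Z$ by $f(\cQ)$, which is irreducible of dimension $n$ or $n+1$. Let $A$ be an ample
class on $Z$, and let $F$ be the pullback of the class of a point of $Y$. There is $t\in\QQ$
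with
$$
(A-tF)^{n+1}\,=\,A^{n+1}-(n+1)tA^nF\,=\,0\, .
$$
Indeed, this is trivial if $\dim Z=n$; otherwise $H^{2n+2}(Z,\QQ)=\QQ$ and $A^nF>0$.

By \eqref{pic}, $f^*(A-tF)=m(\zeta+\beta^*N)$ with $m>0$. From \eqref{push} we get first
$N=0$, and then $\kappa=0$. Hence $(g,d)=(1,2)$. The curve $C$ of Corollary \ref{cor-k}(3)
satisfies $f^*(A-tF)\cdot C<0$, while $f^*A\cdot C\geq 0$. So $\rho\circ f$ is nonconstant on
the rational curve $C$.
\end{proof}

\section{Collisions of two points}\label{se4}

\begin{proposition}\label{prop3}
Let $f:\cQ\to\cQ'$ be finite on the fibers of $\beta$ and satisfy \eqref{h}. Assume that the
pairs in Lemma \ref{lem2} are $(\{1\},k),\cdots,(\{d\},k)$, with $k(r'-1)=r-1$. Then $f$ is
standard.
\end{proposition}

\begin{proof}
We have $d'=kd$ and $n'=n$. So $f$ maps every fiber of $\beta$ onto a fiber of $\beta'$.

For $x\in V$, let $h_i(x)\in X'$ be the point of $h(\pi(x))$ that corresponds to $\{i\}$. The
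graph of $h_i$ is a connected component of the covering of $V$ formed by the points of
$h(\pi(x))$. Its closure in $X^d\times X'$ is finite and birational over $X^d$. Hence $h_i$
extends to a morphism $h_i:X^d\to X'$, and $h\circ\pi=k\sum_ih_i$.

Let $P_i:=p_i^*\PP(E)$, and let $Y_i\to X^d$ be the pullback of
$\Quot_{X'}(E',k)\to\Sym^k(X')$ by $kh_i$. The fiber of $Y_i$ over $x$ is $Z'_k(h_i(x))$. Over
$V$ we have finite morphisms $f_i:P_i\to Y_i$ with
\begin{equation}\label{sum}
f(q_1\oplus\cdots\oplus q_d)\,=\,f_{1,x}(q_1)\oplus\cdots\oplus f_{d,x}(q_d)\, ,\qquad
q_i\in\PP(E_{x_i})\, .
\end{equation}
A permutation of the coordinates of $X^d$ permutes the $h_i$ and the $f_i$ accordingly.

\medskip
\noindent
\emph{Step 1: Each $f_i$ extends to a finite morphism $P_i\to Y_i$ over all of $X^d$.}

By symmetry we may take $i=1$. Let $\Gamma$ be the normalization of the closure in
$W\times_{X^d}Y_1$ of the graph of $W|_V\to P_1|_V\to Y_1|_V$. For a point $(q,x,y)$ of this
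closure, $y$ is a quotient of $f(q)$, since this is a closed condition.

Fix any $x\in X^d$. Let $R_x$ be the projective variety of chains
$E'\supset K_1\supset K_2$ with $E'/K_1\in Z'_k(h_1(x))$ and
$E'/K_2\in\beta'^{-1}(h(\pi(x)))$. It maps onto $Z'_k(h_1(x))$ with irreducible fibers of
dimension $(d'-k)(r'-1)$, so it is irreducible of dimension $n$. It also maps onto
$\beta'^{-1}(h(\pi(x)))$. The natural map $\Gamma_x\to R_x$ is finite, because $f$ is finite on
the fibers of $\beta$. Every irreducible component of $\Gamma_x$ has dimension at least $n$.
Hence it has dimension $n$ and maps onto $R_x$, and so onto $\beta'^{-1}(h(\pi(x)))$. This last
map factors through $W_x$, which is irreducible of dimension $n$. Thus every component of
$\Gamma_x$ maps onto $W_x$.

It follows that the birational morphism $\Gamma\to W$ contracts no divisor. Indeed, it is an
isomorphism over $V$, and a prime divisor lying over $X^d\setminus V$ dominates a divisor in
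$X^d$ and contains a component of $\Gamma_x$ for each $x$ in it. For the same reason
$\cF\to W$ contracts no divisor. So both $\Gamma$ and $\cF$ are isomorphic in codimension one
to the normalization of $W$, and hence to each other.

Let $A$ be the pullback to $\Gamma$ of the relatively ample line bundle $\cO(1)$ on $Y_1$. As
$\cF$ is smooth, $A$ determines a line bundle on $\cF$. Its multidegree on a general fiber of
$p$ is $(m,0,\cdots,0)$ with $m>0$, so it is $\ell_1^{\otimes m}\otimes p^*L$ for some $L$.
For an affine open subset $\Omega\subset X^d$ on which $L$ is trivial, we obtain
$$
\bigoplus_{j\geq 0}H^0(\Gamma|_\Omega,A^{\otimes j})\,=\,
\bigoplus_{j\geq 0}H^0(\cF|_\Omega,\ell_1^{\otimes jm})\,=\,
\bigoplus_{j\geq 0}H^0(P_1|_\Omega,\cO(jm))\, .
$$
The Proj of the first ring is the Stein factorization of $\Gamma|_\Omega\to Y_1|_\Omega$,
which is finite over $Y_1|_\Omega$. The Proj of the last ring is $P_1|_\Omega$. The resulting
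finite morphisms agree with $f_1$ over $V$, so they glue. This completes Step 1.

By dimension, $f_{i,x}:\PP(E_{x_i})\to Z'_k(h_i(x))$ is surjective for every $x$. By
continuity on $\cF$, and symmetry, we also have:
\begin{itemize}
\item[$(*)$] If $q\in\beta^{-1}(\pi(x))$, and $q_i\in\PP(E_{x_i})$ is a quotient of $q$, then
$f_{i,x}(q_i)$ is a quotient of $f(q)$.
\end{itemize}

\medskip
\noindent
\emph{Step 2: $h_i(x)=h_j(x)$ if and only if $x_i=x_j$.}

If $x_i=x_j$, then $h_i(x)=h_j(x)$ and $f_{i,x}=f_{j,x}$ by symmetry. Suppose that
$x_i\neq x_j$ and $h_i(x)=h_j(x)$. For general $q\in\beta^{-1}(\pi(x))$, both $q$ and $f(q)$ are
cyclic. Then $q$ has unique quotients $q_i\in\PP(E_{x_i})$ and $q_j\in\PP(E_{x_j})$, and $f(q)$
has a unique quotient in $Z'_k(h_i(x))$. So $(*)$ gives $f_{i,x}(q_i)=f_{j,x}(q_j)$. But these
pairs $(q_i,q_j)$ are dense in $\PP(E_{x_i})\times\PP(E_{x_j})$. This makes $f_{i,x}$ constant,
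contradicting Step 1.

\medskip
\noindent
\emph{Step 3: $k=1$, and each $f_i$ is an isomorphism.}

Let $B\subset\PP(E)^d$ be the closed set of $(q_1,\cdots,q_d)$ for which
$E\to\bigoplus q_i$ is not surjective. Let $B'\subset\PP(E)^d$ be the closed set where
$E'\to\bigoplus f_{i,x}(q_i)$ is not surjective. By Step 2, $B'$ lies over the diagonals. If $x$
lies on $\Delta_{ij}$ and on no other diagonal, then $B'_x$ is the set where $f_{i,x}(q_i)$ and
$f_{j,x}(q_j)$ have a common quotient of length one. This is a proper subset of the fiber, since
$r'\geq 2$ and $f_{i,x},f_{j,x}$ are surjective. Hence $B'$ has codimension at least two.

On $M:=\PP(E)^d\setminus B$, the direct sum is a morphism to $\cQ$. Composing it with $f$ gives
a flat family $\cT$ of quotients of $E'$ on $X'\times M$. The $f_i$ give flat families $\cT_i$.
The kernel of $E'\to\cT$ maps to zero in $\cT_i$ over a dense open subset of $M$ by
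\eqref{sum}, and hence everywhere by flatness. So we have a homomorphism
$$
\cT\,\lra\,\cT_1\oplus\cdots\oplus\cT_d\, .
$$
Its direct image on $M$ is a homomorphism between vector bundles of the same rank $d'$, whose
determinant vanishes exactly on $B'\cap M$. The zero set of a section of a line bundle cannot
have codimension two or more unless it is empty. Therefore $B'\subset B$.

Take $x$ on $\Delta_{12}$ and on no other diagonal, so that $f_{1,x}=f_{2,x}$. The inclusion
$B'\subset B$ says that $f_{1,x}(q_1)$ and $f_{1,x}(q_2)$ have no common quotient of length
one whenever $q_1\neq q_2$. Thus $f_{1,x}$ is bijective, and distinct points of
$Z'_k(h_1(x))$ never share a quotient of length one. The points having a given such quotient form
a variety of dimension $(k-1)(r'-1)$. So $k=1$, and hence $r'=r$ and $d'=d$. Now $f_{1,x}$ is a
bijective map between projective spaces, so $m=1$. Consequently, each
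$$
f_i\,:\,p_i^*\PP(E)\,\lra\,h_i^*\PP(E')
$$
is an isomorphism of projective bundles over $X^d$.

\medskip
\noindent
\emph{Step 4: Determination of $h_i$ and $f_i$.}

Related statements about maps that preserve diagonals are in \cite[Theorem A]{BSV} and
\cite{CS}; here a direct argument suffices. By Step 2, the map $h_1$ is nonconstant. It is
symmetric in $x_2,\cdots,x_d$. Recall that a morphism from $X^d$ to an abelian variety is a sum
of morphisms depending on one coordinate each.

First let $g'\neq 1$. We claim that $h_1$ depends on only one coordinate. If $g'\geq 2$, embed
$X'$ in its Jacobian. If two summands of $h_1$ were nonconstant, then infinitely many
translations would preserve $X'$, which is impossible. If $g'=0$, let $H_i$ be the pullback by
$h_i$ of the class of a point. These classes are nef, and by Step 2, $H_1+H_2$ is a positive
multiple of $\Delta_{12}$. So $\Delta_{12}$ is nef, which gives $g\leq 1$, and $h_1$ contracts
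every curve on which $\Delta_{12}$ has degree zero. If $g=1$, this means that $h_1=w(x_1-x_2)$ and
$h_2=w(x_2-x_1)$ for some function $w$. This contradicts Step 2 when $x_1-x_2$ has order two. If
$g=0$, then $H_1^2=0$ forces $H_1$ to be a multiple of some $\eta_j$. The claim follows.

So $h_1=\varphi(x_j)$, where either $j=1$, or $d=j=2$. By Step 2, $\varphi:X\to X'$ is
injective, and hence an isomorphism. If $j=1$, then for fixed $x_1$ the maps $f_{1,x}$ define a
morphism from $X^{d-1}$ to the affine variety of isomorphisms
$\PP(E_{x_1})\to\PP(E'_{\varphi(x_1)})$. It is constant, so $f$ is of type (i) by \eqref{sum}.
If $j=2$, then $f_1$ identifies $\PP(E_{x_1})$ with $\PP(E'_{\varphi(x_2)})$ for all $x_1,x_2$.
Fixing one coordinate at a time shows that both projective bundles are trivial. Then $f_1$ is a
morphism $X^2\to\text{PGL}(r,\CC)$, hence constant, and $f$ is of type (ii).

Finally let $g'=1$, and fix an origin in $X'$. By symmetry,
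\begin{equation}\label{chi}
h_i(x)\,=\,\varphi(x_i)+\chi(\cO_X(x_1+\cdots+x_d))
\end{equation}
for morphisms $\varphi:X\to X'$ and $\chi:\Pic^d(X)\to X'$. By Step 2, $\varphi$ is an
isomorphism, so $g=1$. The isomorphism $f_1$ descends to $X\times\Sym^{d-1}(X)$, which is a
projective bundle over $X\times\Pic^d(X)$ through $(x_1,D)\mapsto(x_1,\cO_X(x_1+D))$. As before,
$f_1$ is constant along the fibers. So it is a holomorphic family of isomorphisms
$u_t:\PP(E)\to\PP(E')$ covering $\varphi+\chi(t)$, and $f$ is of type (iii).
\end{proof}

\begin{lemma}\label{lem-et}
A map $f$ of type {\rm (iii)} is a finite \'etale covering. If its degree is one, then it is of
type {\rm (i)} or {\rm (ii)}.
\end{lemma}

\begin{proof}
The family $u_t$ covers a family of isomorphisms $\varphi+\chi(t)$, as in \eqref{chi}. Identify
$\Pic^d(X)$ with $X$, and let $\varphi_0,\chi_0$ be the linear parts of $\varphi,\chi$. The map
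$$
\gamma\,:\,\Pic^d(X)\,\lra\,\Pic^d(X')\, ,\qquad t\,\longmapsto\,(\varphi+\chi(t))_*t\, ,
$$
has linear part $\varphi_0+d\chi_0$. This is nonzero, because $\deg\varphi_0=1$ while $d^2$
divides $\deg(d\chi_0)$. So $\gamma$ is \'etale. The map $(f,\alb)$ identifies $\cQ$ with the fiber
product of $\alb'$ and $\gamma$, its inverse being $(q',t)\mapsto(u_t)_*^{-1}(q')$. Hence $f$ is
\'etale of degree $|1+d\epsilon|^2$, where $\epsilon\in\CC$ represents
$\varphi_0^{-1}\chi_0$. As $|\epsilon|^2$ is an integer, the degree is one only if $\epsilon=0$, or
if $d=2$ and $\epsilon=-1$. In both cases $h_1$ in \eqref{chi} depends on one coordinate, and the
argument in Step 4 applies.
\end{proof}

For example, if $E'=E$ is trivial and $u_t$ is the translation by $t$, the degree is $(d+1)^2$.

\section{Images of a symmetric product}\label{se5}

In this section we show that $S=\Sym^d(X)$ never maps onto $\cQ'$.

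Let $\omega_1,\cdots,\omega_g$ be a basis of $H^0(X,K_X)$ with
$\frac{\sqrt{-1}}2\int_X\omega_k\wedge\overline\omega_l=\delta_{kl}$, regarded as forms on
$\Pic^d(X)$. We use the same letter for a complex $g\times g$ matrix $\psi$ and for the pullback
to $S$ of the class of $\frac{\sqrt{-1}}2\sum\psi_{kl}\,\omega_k\wedge\overline\omega_l$. By
\cite{Ma}, every real $(1,1)$-class on $S$ is of the form $c\eta+\psi$ with $c$ real and $\psi$
Hermitian. A positive semidefinite $\psi$ gives a nef class.

After a unitary change of basis, a Hermitian $\psi$ becomes $\sum\psi_k\theta_k$, where
$\theta_k=\frac{\sqrt{-1}}2\omega_k\wedge\overline\omega_k$. Put
$\theta_K=\prod_{k\in K}\theta_k$. The Poincar\'e formula for the class of the image of
$\Sym^{|K|}(X)$ in the Jacobian gives $\int_S\theta_K\eta^{d-|K|}=1$ for $|K|\leq d$. Since
$\theta_k^2=0$, it follows that for $j+|K|\leq d$,
\begin{equation}\label{vol}
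\int_S(w\eta+\psi)^j\,\theta_K\,\eta^{d-j-|K|}\,=\,
\prod_{k\notin K}\Big(1+\psi_k\frac{\partial}{\partial w}\Big)w^j\, .
\end{equation}
For $K=\emptyset$ both sides are polynomials in the entries of $\psi$. So in that case
\eqref{vol} holds for every complex matrix $\psi$, with eigenvalues $\psi_k$.

We recall two classical facts on a nonconstant polynomial $P(w)$. Let ${\mathbb H}$ be the open
upper half plane.
\begin{enumerate}
\item[(P1)] If $P$ has no zero in ${\mathbb H}$ and $\operatorname{Im}y\geq 0$, then $P+yP'$ has no
zero in ${\mathbb H}$. Indeed, $\operatorname{Im}(P'/P)<0$ on ${\mathbb H}$, while
$\operatorname{Im}(-1/y)\geq 0$ for $y\neq 0$.

\item[(P2)] If $P$ is real with only real roots, and $y\neq 0$ is real, then $P+yP'$ has only real
roots, and a root of it of multiplicity $e\geq 2$ is a root of $P$ of multiplicity $e+1$. This
follows from (P1) and the inequality $(P'/P)'<0$ at the real points where $P\neq 0$.
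\end{enumerate}

\begin{lemma}\label{lem3}
Let $\alpha=c\eta+\psi$ be a real $(1,1)$-class on $S$.
\begin{enumerate}
\item If $\alpha^j=0$ with $1\leq j\leq d-1$, then $c=0$ and $\operatorname{rank}\psi<j$.

\item If $c=0$, $\operatorname{rank}\psi\leq d$, and $\alpha$ is nef or effective, then $\psi$ is
positive semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_1,\cdots,\psi_e$ be the nonzero eigenvalues of $\psi$. Both statements are clear if
$e=0$, so let $e\geq 1$.

For (1), put $P=\prod_{k=2}^e(1+\psi_k\partial/\partial w)w^j$. Taking $K=\{1\}$ and
$K=\emptyset$ in \eqref{vol} gives $P(c)=0=P(c)+\psi_1P'(c)$. So $c$ is a multiple root of $P$.
By $e-1$ applications of (P2), it is a root of $w^j$ of multiplicity at least $e+1$.

For (2), take $k\leq e$ and $K=\{1,\cdots,e\}\setminus\{k\}$. Then
$\psi_k=\int_S\alpha\,\theta_K\,\eta^{d-e}\geq 0$.
\end{proof}

\begin{lemma}\label{lem4}
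Let $\alpha$ be a real $(1,1)$-class on $S$, let $A_0,\cdots,A_m$ be positive semidefinite
Hermitian matrices, and let $j\geq 1$ with $j+m\leq d$. Then the polynomial
$$
t\,\longmapsto\,\int_S(\alpha+tA_0)^jA_1\cdots A_m\,\eta^{d-j-m}\, ,
$$
where the products are cup products, either vanishes identically or has only real roots.
\end{lemma}

\begin{proof}
Write $\alpha=c\eta+\psi$. For $t_0,\cdots,t_m\in{\mathbb H}$, the eigenvalues of
$\psi+\sum t_iA_i$ have nonnegative imaginary parts. By \eqref{vol} and (P1), the polynomial
$$
\int_S\Big(\alpha+w\eta+\sum_{i=0}^mt_iA_i\Big)^{j+m}\eta^{d-j-m}
$$
is \emph{stable}, meaning that it does not vanish when all its variables lie in ${\mathbb H}$. By
the theorems of Gauss--Lucas and Hurwitz, differentiating a stable polynomial, or giving a real
value to a variable, produces a polynomial which is stable or zero \cite[Lemma 2.4]{Wa}.
Differentiate once in each of $t_1,\cdots,t_m$, and put $w=t_1=\cdots=t_m=0$. The result is a
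positive multiple of the polynomial in the lemma. A real stable polynomial in one variable has
only real roots.
\end{proof}

\begin{proposition}\label{prop4}
For any $X$ and any $d\geq 1$, there is no surjective holomorphic map $\Sym^d(X)\to\cQ'$.
\end{proposition}

\begin{proof}
Let $f$ be such a map, and put $h=\beta'\circ f$. Then $d\geq n'+d'\geq d'+2$. Every divisor
class $N$ on $S'$ satisfies $N^{d'+1}=0$. By Lemma \ref{lem3}, $h^*N$ is a Hermitian matrix of
rank at most $d'$, and it is positive semidefinite if $N$ is nef or effective. In particular
$h^*\delta'$ is nef. As $h$ is surjective, $\delta'$ is nef. Its degree on the curve
$\{d'y\mid y\in X'\}$ is $\binom{d'}2(2-2g')$, so $g'\leq 1$.

Assume that $(g',d')\neq(1,2)$. The class $\Pi=(\theta')^{g'}(\eta')^{d'-g'-2}$ is a product of
$d'-2$ nef classes, and $\int_{S'}\Pi\,(\eta')^2=1$. By the projection formula and \eqref{push},
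$$
\int_S(f^*\zeta'+t\,h^*\eta')^{n'+2}\;h^*\Pi\;\eta^{d-n'-d'}
$$
is a positive multiple of $t^2/2+\int_{S'}\kappa'\,\Pi$. By Corollary \ref{cor-k}(2), the roots of
this polynomial are not real. This contradicts Lemma \ref{lem4}.

Now let $(g',d')=(1,2)$. Then $\cQ'$ is birational to $X'\times\PP^{n'+1}$, so
$H^{2,0}(\cQ')=0$. By \eqref{pic}, $H^2(\cQ',\QQ)$ is spanned by $\zeta'$ and classes from $S'$.
Since $\kappa'=0$, formula \eqref{push} and Poincar\'e duality give $(\zeta')^{n'+1}=0$. As
$n'+1\leq d-1$, Lemma \ref{lem3}(1) shows that $f^*\zeta'$ is a Hermitian matrix $\psi$ of rank at
most $n'$.

The matrix $A=h^*\eta'$ has rank at most two. For large $t$, the class $\psi+tA$ is the pullback
of an ample class on $\cQ'$, so it is nef and its $(n'+2)$-th power is nonzero. Hence its rank is
exactly $n'+2\leq d$, and it is positive semidefinite by Lemma \ref{lem3}(2). A subspace of
dimension $n'+2$ on which it is positive definite meets the kernel of $A$ in dimension at least
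$n'$, and $\psi$ is positive definite on this intersection. Since
$\operatorname{rank}\psi\leq n'$, the matrix $\psi$ is positive semidefinite. Therefore $\zeta'$ is
nef, contradicting Corollary \ref{cor-k}(3).
\end{proof}

\section{Surjective maps and the Torelli theorem}\label{se6}

\begin{lemma}\label{lem5}
Let $r,d\geq 2$ and $n'\leq n$. Let $f:\cQ\to\cQ'$ be a holomorphic map which is not standard and
does not factor through $\beta$. Then $(g,d,g')=(1,2,0)$, and every quotient in $f(\cQ)$ is
supported at a single point.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1}, $f$ is finite on the fibers of $\beta$. We have $\dim S'=d'\leq n'\leq n$.
Proposition \ref{prop2}, with $Z=S'$ and $\rho$ constant, shows that $\beta'\circ f$ is not finite
on the fibers of $\beta$. So \eqref{h} holds by Lemma \ref{lem1}. Lemma \ref{lem2} gives
$$
n\,\leq\,\sum_j|J_j|(r-1)\,\leq\,\sum_jk_j(r'-1)\,=\,n'\,\leq\,n\, .
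$$
Hence $|J_j|(r-1)=k_j(r'-1)$ for all $j$, and the $J_j$ form a partition of $\{1,\cdots,d\}$ into
nonempty sets. Being invariant under $S_d$, it consists either of singletons with equal $k_j$, or
of one set. In the first case $f$ is standard by Proposition \ref{prop3}. In the second case
$h(S)$ lies in the curve $\{d'y\mid y\in X'\}\cong X'$. Apply Proposition \ref{prop2} to the
restriction of $\beta'$ over this curve.
\end{proof}

\begin{theorem}\label{thm1}
For all $r,d\geq 1$, every surjective holomorphic map $f:\cQ\to\cQ'$ is standard.
\end{theorem}

\begin{proof}
By Proposition \ref{prop4}, $f$ does not factor through $\beta$; in particular $r\geq 2$. If
$d=1$, then $r\geq r'd'\geq d'+2$, so $\beta'\circ f$ is constant on the fibers $\PP^{r-1}$ of
$\beta$. Its image then has dimension at most one, which is false. Thus $d\geq 2$.

If $n'\leq n$, the theorem follows from Lemma \ref{lem5}. Suppose that $n'>n$. Since
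$n'+d'\leq n+d$, we get $d'<d\leq n$. So $\beta'\circ f$ cannot be finite on the fibers of
$\beta$, and \eqref{h} holds with $h$ surjective. In Lemma \ref{lem2} there are therefore $d'$
sets $J_j$, and all $k_j$ equal $1$. The $S_d$-orbit of a nonempty proper subset of
$\{1,\cdots,d\}$ has at least $d>d'$ elements. Hence some $J_j$ is the whole set, which gives
$n\leq r'-1$. But then
$$
\dim\cQ'\,\geq\,2r'\,>\,2n\,\geq\,n+d\,=\,\dim\cQ\, ,
$$
contradicting surjectivity.
\end{proof}

Together with Lemma \ref{lem-et}, this gives the Torelli theorem for surjections.

\begin{corollary}\label{cor1}
A surjective holomorphic map $\cQ\to\cQ'$ exists if and only if $d=d'$ and there is an
isomorphism $\PP(E)\to\PP(E')$ covering an isomorphism $X\to X'$. Every such map is \'etale, and
for $g\neq 1$ it is an isomorphism. For every $g$, the isomorphisms are the maps of types
{\rm (i)} and {\rm (ii)}.
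\end{corollary}

The last sentence is \cite[Theorem B]{BSV}. For $E$ trivial and $g,r,d\geq 2$ it contains the
equality $\text{Aut}^0(\cQ)=\text{PGL}(r,\CC)$ of \cite{BDH}.

\section{Torus action and maps that are not surjective}\label{se7}

Let $r,d\geq 2$. If $E=L_1\oplus\cdots\oplus L_r$ is a direct sum of line bundles, then
$T=(\CC^*)^r$ acts on $\cQ$, preserving each fiber of $\beta$. The fixed points are the quotients
$\bigoplus_iL_i|_{D_i}$, so the connected components of $\cQ^T$ are the products
$\prod_i\Sym^{d_i}(X)$ with $\sum d_i=d$, as in \cite{Bi}. These components were used in
\cite{BDH} for the Torelli theorem, and in \cite{GS2} to test nefness.

\begin{proposition}\label{prop5}
Let $g\neq 1$, and let $E$ be a direct sum of line bundles. A holomorphic map $f$ from $\cQ$ to a
projective variety either factors through $\beta$, or is generically finite onto its image.
\end{proposition}

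\begin{proof}
Suppose that neither holds. Let $H$ be the pullback of an ample class, scaled so that
$H=c_1(\cO_\cQ(1))+\beta^*N$. Irreducible curves contracted by $f$ cover $\cQ$. The Chow variety has
countably many components, each of them projective. So there is a nonzero homology class $\gamma$
with $H\cdot\gamma=0$, such that every $q\in\cQ$ lies on a connected effective $1$-cycle $C_q$ of
class $\gamma$.

Let $q\in\cQ^T$. Each translate of $C_q$ by $T$ is connected, contains $q$, and has $H$-degree zero.
So $f$ maps it to $f(q)$. The $T$-orbit of a point of $C_q$ thus lies in a fiber of $(f,\beta)$,
which is finite by Lemma \ref{lem1}. Hence $C_q$ lies in the component of $\cQ^T$ containing $q$.

Consider the components $\Sigma_0\cong S$ and $\Sigma_1\cong X\times\Sym^{d-1}(X)$ formed by the
quotients $L_1|_D$ and $L_2|_x\oplus L_1|_D$ respectively. Let $N_0$ be the nef class
$H|_{\Sigma_0}$ on $S$. Taking $q\in\Sigma_0$ shows that $\beta^*N_0\cdot\gamma=H\cdot\gamma=0$.
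Taking $q\in\Sigma_1$ then shows that $\Sigma_1$ is covered by curves on which both nef classes
$H$ and $\beta^*N_0$ have degree zero. So for $t\geq 0$ the class $H+t\beta^*N_0$ is nef but not
big on $\Sigma_1$, which means that
$$
\int_{\Sigma_1}(H+t\beta^*N_0)^d\,=\,0\, .
$$
The left side is a polynomial in $t$, so it also vanishes at $t=-1$. Put
$e=\deg L_2-\deg L_1$. Under $X^d\to\Sigma_1$, the class $H-\beta^*N_0$ pulls back to
$e\eta_1+\sum_{j=2}^d\Delta_{1j}$. Therefore
$$
0\,=\,\int_{X^d}\Big(e\eta_1+\sum_{j=2}^d\Delta_{1j}\Big)^d\,=\,d!\,\big(e+(d-1)(1-g)\big)\, .
$$
Interchanging $L_1$ and $L_2$ gives the same equation with $-e$ in place of $e$. Hence $g=1$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm2}
Under either condition of Theorem \ref{thm-i2}, a holomorphic map $f:\cQ\to\cQ'$ that does not
factor through $\beta$ is standard.
\end{theorem}

\begin{proof}
Under (a), this follows from Lemma \ref{lem5}. Under (b), the map $f$ is generically finite by
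Proposition \ref{prop5}. So it is surjective, and Theorem \ref{thm1} applies.
\end{proof}

We end with the examples mentioned in the introduction.

Let $r=2$, and let $E\subset E'$ be vector bundles on $X$ with $E'/E$ of length one. Regarding
subsheaves of $E$ as subsheaves of $E'$ embeds $\Quot_X(E,d)$ in $\Quot_X(E',d+1)$. Here
$n'=n+1$, so the bound in (a) cannot be raised.

Next let $X$ be elliptic, $X'=\PP^1$, $d=d'=2$, and let $E,E'$ be trivial of rank two. Define
$\rho:S\to\PP^1$ by $x_1+x_2\mapsto\wp(x_1-x_2)$, where $\wp$ is the Weierstrass function. Let $L$
be the dual of the determinant of the vector bundle on $S$ with fibers $H^0(\cO_D)$. The divisor
$\rho^*(\infty)$ is the discriminant divisor, so $\rho^*\cO(1)=L^{\otimes 2}$. For $q\in\cQ$, let
$e_1,e_2\in H^0(q)$ be the images of the standard basis. The determinants of the maps
$H^0(\cO_{\beta(q)})\to H^0(q)$ given by multiplication with $e_i$ are sections $\sigma_i$ of
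$M:=\cO_\cQ(1)\otimes\beta^*L$, and $\sigma_0:=e_1\wedge e_2$ is a section of $\cO_\cQ(1)$. These
three sections have no common zero: if $\sigma_1(q)=\sigma_2(q)=0$, then each $e_i$ generates a
submodule of length at most one, so $e_1,e_2$ is a basis of $H^0(q)$.

For $y\in\PP^1$ with local coordinate $z$, the cyclic quotient $\cO^{\oplus 2}\to\cO_{2y}$ given by
$(a_1+b_1z,\,a_2+b_2z)$ has Pl\"ucker coordinates $a_1^2,\,a_1a_2,\,a_2^2$ and
$c=(a_1b_2-a_2b_1)\,dz$. So $Z'_2(y)$ is the weighted projective plane $\PP(1,1,2)$ with
coordinates $(a_1:a_2:c)$, where $c\in T_y^*\PP^1$. Since
$$
M^{\otimes 4}\otimes\beta^*\rho^*K_{\PP^1}\,\cong\,\cO_\cQ(4)\, ,
$$
the formula
$$
q\,\longmapsto\,(\sigma_1^2:\sigma_2^2:\sigma_0^4)\,\in\,Z'_2(\rho(\beta(q)))
$$
defines a morphism $\cQ\to\cQ'$. It is not surjective, and it does not factor through $\beta$.
Hence the triple $(1,2,0)$ must be excluded in (a), and $g\neq 1$ cannot be dropped from (b).

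\end{document}
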